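\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\CLE}{\mathrm{CLE}_{16/3}}
\DeclareMathOperator{\capa}{cap}

\title{A short proof of conformal covariance\\
for critical FK-Ising connection probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Camia and Feng proved that the rescaled point-to-point connection
probabilities of the critical FK-Ising model have conformally covariant
limits. We give a shorter proof. The main step shows that enlarging a
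marked vertex to a disc multiplies a connection probability by a factor
that is almost independent of the rest of the system. It uses the FKG
inequality, a supermartingale and the Cauchy--Schwarz inequality.
Existence and covariance of the limits then follow together from the
convergence of loops and Wu's two-point asymptotics. We need no mixing
property, no arm exponents and no conditioning on events of probability
zero. The argument also covers boundary vertices.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

The connection probabilities of a critical random-cluster model are
expected to scale like correlation functions of a conformal field theory.
Camia \cite{Cam} proved this for site percolation on the triangular
lattice, and Camia and Feng \cite{CF} proved it for the FK-Ising model.
Certain sums of the FK-Ising probabilities are Ising spin correlations,
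whose limits were found in \cite{CHI}. The individual probabilities carry
more information, and we do not use \cite{CHI}.

The convergence of interfaces controls connections between macroscopic
sets, so the problem is to pass from discs to single vertices. In \cite{CF}
this is done by constructing continuum probabilities conditioned on arms
issuing from points. A spatial mixing property factorizes the
normalization, the one-arm exponent of CLE identifies the covariance
exponent, and a multi-arm exponent handles partitions with several blocks.

We keep three inputs of \cite{CF}: crossing estimates, the convergence of
loops and Wu's theorem. The other ingredients are replaced by
Lemma~\ref{lem:key}, an elementary inequality on the lattice.
Inclusion--exclusion lets us work with increasing events only.

Decoupling a point from its surroundings by an open circuit is an idea of
Kesten \cite{Kes}, developed in \cite{GPS,Con,Cam}. Approximate
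factorizations like \eqref{eq:fact} below are used for cluster weight $4$
in \cite{CDHJKMX,CX}; in \cite{CX} they are obtained by adapting the
coupling of \cite{GPS}. The edge-by-edge monotone coupling that we use is
standard \cite[Section~2.3]{DM}, and couplings that produce a common open
circuit are central to \cite{Cam,CF}. The word ``capacity'' is borrowed
from a similar quantity in high dimensions \cite{ASS}. What we have not
seen elsewhere is the direct proof of the factorization by two
likelihood-ratio bounds and Cauchy--Schwarz.

\subsection{The FK-Ising model}

For a finite subgraph $G$ of $a\Z^2$, the critical FK-Ising measure with
free boundary conditions is
\[
 \PP_G[\omega]\propto(\sqrt2)^{\,\#\text{open edges}}\;2^{\,\#\text{clusters}}.
\]
For infinite $G$ it is the increasing limit of these measures. Edges absent
from $G$ count as closed. We write $K\lr K'$ if an open path joins a vertex
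in $K$ to a vertex in $K'$. The open disc of radius $r$ about $z$ is
$B_r(z)$, and $B_r=B_r(0)$.

Simply connected subgraphs $\Omega^a\subseteq a\Z^2$ are identified with
the corresponding polygonal domains, and $\PP^a_\Omega=\PP_{\Omega^a}$.
Convergence $\Omega^a\to\Omega$ is in the Carath\'eodory sense, the weaker
of the two hypotheses mentioned in \cite{CF}. For $\Omega=\C$ it means that
each compact set is eventually contained in $\Omega^a$.

\subsection{Result for interior vertices}

For a partition $\Q$ of $\{1,\dots,n\}$, let $G(\Q;z_1^a,\dots,z_n^a)$ be
the event that $z_i^a\lr z_j^a$ holds exactly when $i$ and $j$ lie in the
same block.

\begin{theorem}[{\cite[Theorem 1.1]{CF}}]\label{thm:main}
Let $\Omega\subseteq\C$ be a simply connected domain, possibly unbounded,
and let $z_1,\dots,z_n\in\Omega$ be distinct. Suppose that
$\Omega^a\to\Omega$ and that $z_j^a\to z_j$ are vertices of $\Omega^a$. Let
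$\Q$ have no singletons.
\begin{enumerate}
\item[(1)] The limit
\[
 P(\Omega;\Q;z_1,\dots,z_n)=\lim_{a\to0}a^{-n/8}\,
 \PP^a_\Omega[G(\Q;z_1^a,\dots,z_n^a)]
\]
exists, lies in $(0,\infty)$, and does not depend on the approximations.
\item[(2)] Let $\varphi$ map $\Omega$ conformally onto
$\hat\Omega\subseteq\C$, or let $\Omega=\hat\Omega=\C$ and let $\varphi$ be
a M\"obius map with all $\varphi(z_j)\ne\infty$. Then
\[
 P(\hat\Omega;\Q;\varphi(z_1),\dots,\varphi(z_n))
 =P(\Omega;\Q;z_1,\dots,z_n)\prod_{j=1}^n|\varphi'(z_j)|^{-1/8}.
\]
\end{enumerate}
\end{theorem}

\subsection{Result for boundary vertices}

Let $\PP^a_\HH$ be the free measure on $a(\Z\times\Z_{\ge0})$. Put
$\Delta_j=1/2$ if $z_j$ is real and $\Delta_j=1/8$ otherwise.

\begin{theorem}[{cf.\ \cite[Theorem 1.4]{CF}}]\label{thm:bdry}
Let $z_1,\dots,z_n\in\HH\cup\mathbb R$ be distinct, and let $z_j^a\to z_j$
be vertices, real whenever $z_j$ is. If $\Q$ has no singletons, then
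$a^{-\sum_j\Delta_j}\PP^a_\HH[G(\Q;z_1^a,\dots,z_n^a)]$ has a finite limit.
Under a conformal automorphism $\varphi$ of $\HH$ with all
$\varphi(z_j)\neq\infty$, the limit is multiplied by
$\prod_j|\varphi'(z_j)|^{-\Delta_j}$. It is positive if and only if $\Q$
induces a non-crossing partition of the real points.
\end{theorem}

The non-crossing condition is not stated in \cite{CF}. When it fails, the
event is empty by planarity.

\subsection{Organization of the paper}

Section~\ref{sec:pre} states the known results that we use.
Section~\ref{sec:bulk} proves Theorem~\ref{thm:main}, and
Section~\ref{sec:bdry} gives the changes needed for
Theorem~\ref{thm:bdry}.

\section{Preliminaries}\label{sec:pre}

We use the FKG inequality, the domain Markov property, comparison of
boundary conditions, planar duality and the Edwards--Sokal coupling as in
\cite{Gri}. The positive constants $c,C$ may change from line to line.

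\subsection{Crossing estimates}

\begin{theorem}[RSW, \cite{DHN}]\label{thm:rsw}
In a lattice rectangle of bounded aspect ratio, with any boundary
conditions, the probability of an open crossing between two given opposite
sides is bounded away from $0$ and $1$.
\end{theorem}

Let $A(r,R)$ be the subgraph of $\Z^2$ induced by $B_R\setminus B_r$. Let
$\theta(r,R)$ be the probability, under the free measure $\PP_{A(r,R)}$, of
an open circuit around the origin. Theorem~\ref{thm:rsw}, applied in dyadic
annuli, gives
\begin{equation}\label{eq:theta}
 \theta(r,R)\ge1-C(r/R)^c\qquad(1\le r<R).
\end{equation}
The same bound holds for dual circuits under any $\PP_G$.

Let $E$ be an intersection of connection events between subsets of a fixed
bounded set, and let $G_M=G\cap(-M,M)^2$. Then, uniformly in
$G\subseteq a\Z^2$ and $a\le1$,
\begin{equation}\label{eq:trunc}
 0\le\PP_G[E]-\PP_{G_M}[E]\le CM^{-c}.
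\end{equation}
Indeed, with probability at least $1-CM^{-c}$ a dual circuit in the square
surrounds the fixed set. Given the outermost one, the connections stay
inside it, where the measure is free and so is dominated by $\PP_{G_M}$.

\subsection{Scaling limit of the loop ensemble}

Let $\Gamma^a$ be the set of interfaces between primal and dual clusters.
We draw them as disjoint simple loops, oriented with the primal cluster on
the left. Loops are compared in the uniform spherical distance, up to
orientation-preserving reparametrization. Sets of loops are compared in the
associated Hausdorff distance. Loops of nested $\CLE$ are oriented
alternately according to their depth.

\begin{theorem}\label{thm:cle}
\begin{enumerate}
\item[(i)] Let $\Omega^a\to\Omega$ be uniformly bounded, and let the
conformal maps $\psi^a:\Omega^a\to\D$ converge locally uniformly to a
conformal map $\psi:\Omega\to\D$. Then $\psi^a(\Gamma^a)$ converges in law
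to nested $\CLE$ in $\D$.
\item[(ii)] On $a\Z^2$, $\Gamma^a$ converges in law to whole-plane nested
$\CLE$, whose law is M\"obius invariant.
\end{enumerate}
\end{theorem}

This is the convergence theorem also taken as input in \cite{CF}. Part (i)
is due to Kemppainen and Smirnov \cite{KS1,KS2}, who state it for the dual,
wired model; see also \cite{BH}. Part (ii) is its infinite-volume version,
for which see also \cite{OAI}. The M\"obius invariance is proved in
\cite{GMQ}. Orientation adds nothing to (ii): by self-duality, the two
alternating orientations are equally likely given the unoriented loops.

The \emph{interior} of a loop is the set of points around which it has
nonzero winding number. We use three basic almost sure properties of
$\CLE$. It is locally finite. For any two distinct loops, some point off
both lies in the interior of exactly one. In the whole plane, every bounded
set is surrounded by a loop.

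\subsection{Two-point asymptotics}

By the Edwards--Sokal coupling, $\PP_G[x\lr y]$ is an Ising spin
correlation. The following asymptotics are therefore classical.

\begin{theorem}[\cite{Wu,MW67,MW}]\label{thm:wu}
There are $C_0,C_1\in(0,\infty)$ such that, as $N\to\infty$,
\[
 \PP_{\Z^2}[0\lr N(1+i)]\sim C_0N^{-1/4},\qquad
 \PP_{\Z\times\Z_{\ge0}}[0\lr N]\sim C_1N^{-1}.
\]
\end{theorem}

The second formula is needed only in Section~\ref{sec:bdry}.

\section{Interior vertices}\label{sec:bulk}

For a partition $\Q$ without singletons, define the increasing event
\[
 E_\Q(K_1,\dots,K_n)=\{K_i\lr K_j\text{ for all }i\ne j
 \text{ in the same block of }\Q\}.
\]

\subsection{Enlarging a vertex to a disc}

Take $a=1$ and fix $1\le r<R$. An \emph{environment} consists of a
connected graph $G\subseteq\Z^2$ containing all vertices and edges in
$B_R$, a partition $\Q$ without singletons, and nonempty finite sets
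$K_2,\dots,K_n$ of vertices of $G$ outside $B_R$. Write
$E(K)=E_\Q(K,K_2,\dots,K_n)$ and
\[
 \rho=\frac{\PP_G[E(B_r)]}{\PP_G[E(\{0\})]}.
\]

\begin{lemma}\label{lem:key}
The ratios $\rho,\rho'$ of any two environments satisfy
$\rho\ge\theta(r,R)^2\rho'$.
\end{lemma}

\begin{proof}
By exhaustion we may assume that both graphs are finite. Let $A=A(r,R)$.

\emph{Exploration.} Reveal a configuration $\xi\sim\PP_A$ one edge at a
time. Call a face of $A$ \emph{reached} if it can be joined to the
unbounded face by crossing only revealed closed edges. As long as some
unrevealed edge borders a reached face, reveal the first such edge in a
fixed order. With probability $\theta(r,R)$, the configuration $\xi$ has an
open circuit around the origin. Let $\gamma$ be the outermost one, and put
$\gamma=\emptyset$ if there is none. When the exploration stops, all edges
of $\gamma$ have been revealed. No edge inside $\gamma$ has been, because
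no face inside $\gamma$ is ever reached. The law of $\gamma$ depends only
on $r$ and $R$.

\emph{Factorization at a circuit.} For $K\in\{\{0\},B_r\}$, let
$m_\gamma(K)>0$ be the probability that $K\lr\gamma$ under the wired
measure inside $\gamma$. Since $\{1\}$ is not a block of $\Q$, on the event
that $\gamma$ is open we have
\[
 E(K)=\{K\lr\gamma\}\cap E(\gamma).
\]
On that event $E(\gamma)$ does not depend on the edges inside $\gamma$,
since paths can be rerouted along $\gamma$. Suppose that $S$ is a set of
edges containing $\gamma$ and no edge inside it, and that the states
$\omega_S$ are open on $\gamma$. The domain Markov property gives
\begin{equation}\label{eq:markov}
 \PP_G[E(K)\mid\omega_S]=m_\gamma(K)\,\PP_G[E(\gamma)\mid\omega_S].
\end{equation}

\emph{A supermartingale.} Let $K,K'$ be the sets $\{0\}$ and $B_r$ in
either order, and put $F=E(K)$, $F'=E(K')$. Along the exploration of $\xi$,
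we sample a second configuration $\omega$ from $\PP_G[\,\cdot\mid F]$. Let
$S$ be the set revealed so far and $e$ the next edge. Draw a fresh uniform
variable $V\in[0,1]$. Open $e$ in $\xi$ if
$V\le\PP_A[\xi_e=1\mid\xi_S]$, and open it in $\omega$ if
$V\le\PP_G[\omega_e=1\mid F,\omega_S]$. If $\omega_S\ge\xi_S$, then FKG and
comparison of boundary conditions give
\[
 \PP_G[\omega_e=1\mid F,\omega_S]\ge\PP_G[\omega_e=1\mid\omega_S]
 \ge\PP_A[\xi_e=1\mid\xi_S].
\]
So $\omega_S\ge\xi_S$ throughout, and $\gamma$ is open in $\omega$.

The ratio $L=\PP_G[F'\mid\omega_S]/\PP_G[F\mid\omega_S]$ is a nonnegative
supermartingale. Indeed, given the past, its expected value after the next
step is
\[
 \sum_s\frac{\PP_G[F,\omega_e=s\mid\omega_S]}{\PP_G[F\mid\omega_S]}\cdot
 \frac{\PP_G[F',\omega_e=s\mid\omega_S]}{\PP_G[F,\omega_e=s\mid\omega_S]}
 \le L,
\]
where the sum is over the values $s\in\{0,1\}$ that have positive
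probability. If $\gamma\neq\emptyset$, the final value of $L$ is
$m_\gamma(K')/m_\gamma(K)$ by \eqref{eq:markov}. The number of steps is
bounded, so
\begin{equation}\label{eq:lower}
 \frac{\PP_G[E(K')]}{\PP_G[E(K)]}\ge
 \EE\Big[\frac{m_\gamma(K')}{m_\gamma(K)};\ \gamma\ne\emptyset\Big].
\end{equation}

\emph{Conclusion.} The right side of \eqref{eq:lower} does not depend on
the environment. Put $f=m_\gamma(B_r)/m_\gamma(\{0\})$. Apply
\eqref{eq:lower} in the first environment with $K=\{0\}$, and in the second
with $K=B_r$. By Cauchy--Schwarz,
\[
 \rho/\rho'\ge\EE[f;\gamma\ne\emptyset]\;\EE[f^{-1};\gamma\ne\emptyset]
 \ge\theta(r,R)^2.\qedhere
\]
\end{proof}

Define
\[
 \capa(r)=\limsup_{|x|\to\infty}
 \frac{\PP_{\Z^2}[B_r\lr x]}{\PP_{\Z^2}[0\lr x]}.
\]
For every $R$ and $|x|\ge R$, the fraction is the ratio of an environment.
Hence $1\le\capa(r)<\infty$, and $\rho/\capa(r)$ lies between
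$\theta(r,R)^{2}$ and $\theta(r,R)^{-2}$ in every environment.

Now return to the setting of Theorem~\ref{thm:main}, and put
\[
 u^a=\PP^a_\Omega[E_\Q(\{z_1^a\},\dots,\{z_n^a\})],\qquad
 p^a(r_1,\dots,r_n)=\PP^a_\Omega[E_\Q(B_{r_1}(z_1^a),\dots,B_{r_n}(z_n^a))].
\]
All radii are assumed small enough that the closed discs
$\overline{B_{r_j}(z_j)}$ are disjoint and contained in $\Omega$. Fix one
such radius $d$, common to all the points. Enlarge the $n$ vertices one
after another, using the last bound with $r=r_j/a$ and $R=d/a$. By
\eqref{eq:theta}, for small $\eta$ and $a\le r_j\le\eta$,
\begin{equation}\label{eq:fact}
 p^a(r_1,\dots,r_n)=\big(1+O(\eta^c)\big)\,u^a\prod_{j=1}^n\capa(r_j/a),
\end{equation}
uniformly in small $a$.

\subsection{Connections between discs}

Consider a second domain $\hat\Omega$, with its own marked points
$\hat z_j$ and approximations, and the same partition. We mark its
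quantities with hats.

\begin{lemma}\label{lem:discs}
Let $\varphi$ be as in Theorem~\ref{thm:main}(2), and suppose that
$\varphi(\overline{B_{r_j}(z_j)})\subset B_{\hat r_j}(\hat z_j)$ for every
$j$. Then
\[
 0<\liminf_{a\to0}p^a(r_1,\dots,r_n)\le\limsup_{a\to0}p^a(r_1,\dots,r_n)
 \le\liminf_{a\to0}\hat p^a(\hat r_1,\dots,\hat r_n).
\]
\end{lemma}

The last inequality is the usual passage from loops to connection events
(compare \cite[Section~2.1]{Cam}). We include the details.

\begin{proof}
Crossings of finitely many rectangles in $\Omega$ produce a cluster meeting
all the discs. So the first inequality follows from RSW and FKG.

For the last one, we first reduce to the two cases of
Theorem~\ref{thm:cle}. If $\Omega=\C$, then \eqref{eq:trunc} lets us
replace both graphs by $a\Z^2$. Otherwise, intersect all domains with
$(-M,M)^2$ and keep the components containing the discs. By
Carath\'eodory's kernel theorem, there are conformal maps between the
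truncated domains that tend to $\varphi$ locally uniformly as $M\to\infty$.
They satisfy the hypothesis for large $M$. By \eqref{eq:trunc}, it thus
suffices to treat uniformly bounded domains.

Take configurations $\omega_k,\hat\omega_k$ along sequences of meshes that
realize the $\limsup$ and the $\liminf$. Draw them in a common picture. In
the bounded case, use uniformizing maps that converge to $\psi$ and
$\psi\circ\varphi^{-1}$, where $\psi:\Omega\to\D$ is conformal. In the
plane, use $\varphi$ and the identity. By Theorem~\ref{thm:cle} and
Skorokhod's theorem, we may assume that both loop ensembles converge almost
surely to the same nested CLE $\Gamma$. Choose fixed open sets with
$\overline{U_j}\subset\hat U_j$ such that, for large $k$, the set $U_j$
contains the $j$th disc of $\omega_k$, and $\hat U_j$ lies compactly inside
the $j$th disc of $\hat\omega_k$, uniformly in $k$. In the plane, all loops
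below lie inside the approximations of one loop of $\Gamma$ surrounding
these sets, so they stay bounded.

It suffices to show that almost surely, for large $k$, any two discs
connected in $\omega_k$ are also connected in $\hat\omega_k$. Suppose that
this fails for discs $i$ and $j$ along a subsequence. Say that a loop
\emph{encloses} another if its interior contains the interior of the other.
\begin{itemize}
\item[(a)] Let $\ell_k$ be the outer boundary of a cluster of $\omega_k$
joining the two discs. It is counterclockwise, and its interior meets $U_i$
and $U_j$. It is enclosed by every loop of $\omega_k$ that surrounds $U_i$
or $U_j$.
\item[(b)] In $\hat\omega_k$, a dual circuit separates $\hat U_i$ from
$\hat U_j$; say it surrounds $\hat U_i$. A loop whose interior meets both
sets must surround this circuit, since it cannot cross it. If such a loop
exists, the dual cluster of the circuit has an outer boundary
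$\hat\ell_k$. This loop is clockwise, surrounds $\hat U_i$, and is enclosed
by every loop of $\hat\omega_k$ whose interior meets both sets.
\end{itemize}
By local finiteness, $\ell_k\to\lambda\in\Gamma$ along a subsequence. Some
loops of $\hat\omega_k$ also converge to $\lambda$. For large $k$ their
interiors meet $\hat U_i$ and $\hat U_j$. By (b), $\hat\ell_k$ exists and
they enclose it. Along a further subsequence,
$\hat\ell_k\to\hat\lambda\in\Gamma$. Some loops of $\omega_k$ also converge
to $\hat\lambda$. For large $k$ they surround $U_i$, so by (a) they enclose
$\ell_k$.

Winding numbers pass to the limit at points off $\lambda\cup\hat\lambda$.
Hence $\lambda$ and $\hat\lambda$ have the same interior off their traces.
Their orientations are opposite, so they are distinct loops of $\Gamma$.
This is impossible.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\subsubsection{Normalization}

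\begin{lemma}\label{lem:cap}
There is $c_*\in(0,\infty)$ such that $\capa(r)\sim c_*r^{1/8}$ as
$r\to\infty$.
\end{lemma}

\begin{proof}
Let $g(r)=r^{-1/8}\capa(r)$, with lower and upper limits $g_-$ and $g_+$ at
infinity. On $a\Z^2$ take $n=2$, $z_1^a=0$ and
$z_2^a=a\lfloor1/a\rfloor(1+i)$. By \eqref{eq:fact} and
Theorem~\ref{thm:wu}, as $a\to0$,
\[
 p^a(\eta,\eta)=\big(1+O(\eta^c)+o(1)\big)\,C_0\,\eta^{1/4}g(\eta/a)^2 .
\]
For a fixed small $\eta$, the left side is at most $1$, and it is bounded
below by Lemma~\ref{lem:discs}. Hence $0<g_-\le g_+<\infty$. The same
lemma, with $\varphi=\mathrm{id}$ and radii $\eta$ and $t\eta$ for a fixed
$t>1$, gives $g_+^2\le(1+O(\eta^c))\,t^{1/4}g_-^2$. Let $\eta\to0$ and then
$t\to1$.
\end{proof}

\subsubsection{Existence and covariance}

By Lemma~\ref{lem:cap} and \eqref{eq:fact}, for fixed $r_j\le\eta$ and
$a\to0$,
\begin{equation}\label{eq:asym}
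 p^a(r_1,\dots,r_n)=\big(1+O(\eta^c)+o(1)\big)\,
 c_*^n\Big(\prod_jr_j^{1/8}\Big)\,a^{-n/8}u^a .
\end{equation}
In particular, $a^{-n/8}u^a$ stays bounded away from $0$ and $\infty$. Fix
$t>1$, and take $\hat z_j=\varphi(z_j)$, $r_j=\eta$ and
$\hat r_j=t|\varphi'(z_j)|\eta$. Lemma~\ref{lem:discs} applies for small
$\eta$. Insert \eqref{eq:asym} on both sides, and let $\eta\to0$ and then
$t\to1$. This gives
\begin{equation}\label{eq:compare}
 \limsup_{a\to0}a^{-n/8}u^a\le
 \prod_j|\varphi'(z_j)|^{1/8}\;\liminf_{a\to0}a^{-n/8}\hat u^a .
\end{equation}
With $\varphi=\mathrm{id}$, this shows that $a^{-n/8}u^a$ converges and
that its limit does not depend on the approximations. Applied to $\varphi$
and $\varphi^{-1}$, it shows that the limit obeys the covariance rule in
(2).

Finally,
\[
 u^a=\PP^a_\Omega[G(\Q;z_1^a,\dots,z_n^a)]
 +\sum_{\Q'}\PP^a_\Omega[G(\Q';z_1^a,\dots,z_n^a)],
\]
where $\Q'$ runs over the partitions strictly coarser than $\Q$. None of
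them has a singleton. By induction on the number of blocks, the limit
$P(\Omega;\Q;z_1,\dots,z_n)$ exists, is finite, does not depend on the
approximations, and satisfies (2).

\subsubsection{Positivity}

Let $Q_1,\dots,Q_k$ be the blocks of $\Q$. Join the points of each block by
a simple arc in $\Omega$, avoiding the other points and the earlier arcs.
This is possible because such arcs do not disconnect $\Omega$. Thicken the
arcs to simply connected rectilinear polygons $D_1,\dots,D_k$ with disjoint
closures in $\Omega$.

By RSW and FKG, with probability at least $c$ each $D_m$ is separated from
the others by a dual circuit in a thin collar around it. This event depends
only on edges outside the polygons. Given those edges, the configurations
in the polygons dominate independent samples of the free measures.
Therefore, for small $a$,
\[
 \PP^a_\Omega[G(\Q;z_1^a,\dots,z_n^a)]\ge
 c\prod_{m=1}^k\PP^a_{D_m}[z_i^a\lr z_j^a\text{ for all }i,j\in Q_m].
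\]
By the lower bound following \eqref{eq:asym}, applied in $D_m$, the $m$th
factor is at least $c\,a^{|Q_m|/8}$. This completes the proof of
Theorem~\ref{thm:main}.\qed

\section{Boundary vertices}\label{sec:bdry}

\begin{proof}[Proof of Theorem~\ref{thm:bdry}]
We adapt the three lemmas of Section~\ref{sec:bulk} to a real marked point.

In Lemma~\ref{lem:key}, take graphs in the upper half-plane, and replace
$A$ by its upper half. Replace circuits by open paths in $A$ joining its
two real sides. The exploration starts from the outer arc and never crosses
the real line. Given that such a path $\gamma$ is open, the region it cuts
off has wired boundary conditions on $\gamma$ and free ones on the real
line. So \eqref{eq:markov} holds, and the rest of the proof is unchanged.
The bound \eqref{eq:theta} also holds, since Theorem~\ref{thm:rsw} allows
free boundary conditions on the rectangle itself. We obtain
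\eqref{eq:fact} with a factor $\capa_\partial(r_j/a)$ at each real point,
where $\capa_\partial$ is defined like $\capa$ but in the half-plane.

In Lemma~\ref{lem:discs}, allow small discs centred on the real line. The
truncated domains are rectangles. By Schwarz reflection, the conformal maps
extend to these discs and converge uniformly on them. The proof then
applies as written, with vertices below the real line regarded as isolated.

In Lemma~\ref{lem:cap}, take $z_1^a=0$ and $z_2^a=a\lfloor1/a\rfloor$ in
the half-plane, and use the second formula of Theorem~\ref{thm:wu}. This
gives $\capa_\partial(r)\sim c_\partial r^{1/2}$ with
$c_\partial\in(0,\infty)$.

Thus \eqref{eq:asym} and \eqref{eq:compare} hold with exponent $\Delta_j$
at $z_j$, and existence and covariance follow as before.

Suppose now that the partition of the real points is non-crossing. Then the
blocks can be joined by disjoint trees that meet the real line only at
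their own real points. To see this, draw the trees for conveniently placed
interior points, and move those points to the given ones by a homeomorphism
of $\HH$ that fixes the real line. Thicken the trees to disjoint polygons
$D_m$, each with a real boundary segment around each of its real points.
The lower bound in $D_m$ needs only \eqref{eq:fact}, the asymptotics of the
two capacities and RSW. So the positivity argument of
Section~\ref{sec:bulk} applies.
\end{proof}

\end{document}
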